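\documentclass[11pt]{article}
\usepackage[totalwidth=14.5cm,totalheight=21.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openProblem}[theorem]{Open Problem}

\newcommand{\mac}{{\rm mac}}
\newcommand{\CUT}{{\rm CUT}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sub}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title{Prescribed Cut Probabilities and Lower Bounds for Maximum Weighted Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gutin and Yeo proved that a weighted triangle-free subcubic graph has a cut with at least $8/11$ of the total weight. We strengthen this to an exact result for all subcubic graphs: numbers in $[1/5,4/5]$ assigned to the edges are the edge probabilities of a random cut if and only if they satisfy the cycle inequalities. The constant $1/5$ is best possible. We also obtain the fraction $9/11$ for subcubic graphs without triangles and 5-cycles, and the fraction $3/4$ for triangle-free graphs of arbitrary maximum degree in which every edge has an end of degree at most 3. Finally, we disprove the spanning tree conjecture of Gutin and Yeo and determine the optimal constant in it.
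\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs below are finite and simple, and a graph is {\em subcubic} if no vertex has degree above 3. A weighted graph $G$ has a weight function $w:E(G)\to\mathbb{R}$; negative weights are allowed. A partition of $V(G)$ into two possibly empty sets defines a {\em cut}, the set of edges between them, and $\mac(G)$ is the largest weight of a cut. We write $w(G)$ for the sum of the weights, $w^+(G)$ for the sum of the positive weights and $|w|(G)$ for the sum of the absolute values.

Hopkins and Staton \cite{HS} and Bondy and Locke \cite{BL} showed that an unweighted triangle-free subcubic graph has a cut with at least $4/5$ of the edges. For non-negative weights, we know of the following results. (a) Gutin and Yeo \cite{GY} proved $\mac(G)\ge\frac{8}{11}w(G)$ and conjectured $\mac(G)\ge\frac45w(G)$. (b) Hausmann \cite{Hau} raised $8/11$ to $15/19$, and obtained $47/59$ for odd girth at least 7 and $4/5$ for odd girth at least 9. (c) For girth at least 17, the fraction $4/5$ follows from a theorem of DeVos and \v{S}\'amal \cite{DS}, and for very large girth Kardo\v{s}, Kr\'al' and Volec \cite{KKV} obtained $0.88672$. Subcubic graphs with weights $\pm1$ were studied by Sivaraman \cite{Siv} and by Chen, Li and Wang \cite{CLW}.

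In Section \ref{sec:gb}, we give a generic bound, which reduces lower bounds for $\mac(G)$ to a labelling problem without weights. Improving a cut by moving small sets of vertices is a familiar idea (see e.g. \cite{BL,CLW,Hau}), as is the duality between cut conditions and $\ell_1$-embeddings (see \cite{DL}). We apply the two together to a cut that is optimal for the weights.

Section \ref{sec:sub} contains our main result, Theorem \ref{main}, which is proved in Section \ref{sec:proof}. A bound $\mac(G)\ge p\cdot w(G)$ for all non-negative $w$ says that some random cut contains each edge with probability at least $p$. Theorem \ref{main} says that in any subcubic graph the probability of each edge can be prescribed exactly and separately in $[1/5,4/5]$, subject only to the necessary conditions imposed by single cycles. We show that $1/5$ is optimal. The theorem yields a tight bound for subcubic graphs with triangles and weights of both signs. The $4/5$ conjecture is the special case in which the graph is triangle-free and all probabilities equal $4/5$.

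In Section \ref{sec:seven}, we pass the value $4/5$: for non-negative weights, a subcubic graph of odd girth at least 7 satisfies $\mac(G)\ge\frac{9}{11}w(G)$.

In Section \ref{sec:unb}, we drop the bound on the maximum degree. In Subsection \ref{sec:hub} we prove that, for non-negative weights, $\mac(G)\ge\frac34w(G)$ if $G$ is triangle-free and each edge has an end of degree at most 3. Here $4/5$ is false, and $3/4$ is optimal in the version with real weights. Gutin and Yeo \cite{GY} also asked for the largest $\theta$ such that $\mac(G)\ge w(G)/2+\theta\, w(T)$ for every spanning tree $T$ of a triangle-free graph with non-negative weights. They proved $1/4\le\theta\le3/8$ and conjectured $\theta=3/8$. In Subsection \ref{sec:tree} we show that $\theta=1/4$.

Section \ref{sec:c} lists what remains open.

\section{A Generic Bound}\label{sec:gb}

A cut {\em violates} an edge $e$ if $w(e)\ge0$ and $e$ is not in the cut, or $w(e)<0$ and $e$ is in the cut. Let $\tau(G)$ be the minimum, over all cuts, of the sum of $|w(e)|$ over the violated edges. Then
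\[
\mac(G)=w^+(G)-\tau(G).
\]
A cycle is {\em frustrated} if it has an odd number of edges of non-negative weight. Any cut violates an odd number of edges of a cycle if and only if the cycle is frustrated. For non-negative weights, the frustrated cycles are the odd cycles.

Call $M\subseteq E(G)$ {\em $g$-admissible} if every vertex of degree at most 3 meets at most one edge of $M$, and the ends of each edge of $M$ are at distance at least $g-1$ in $H=G-M$. A {\em labelling} gives each vertex $v$ a finite multiset $\phi(v)$ of {\em colors}. The {\em gap} of an edge $uv$ is
\[
|\phi(u)|+|\phi(v)|-2|\phi(u)\cap\phi(v)|,
\]
where multiplicities are counted. In an {\em $(a,b)$-labelling}, the edges of $H$ have gap at most $a$ and the edges of $M$ have gap at least $b$.

\begin{theorem}\label{gen}
Let $a,b>0$ and let $G$ have no frustrated cycle of length less than $g$. If every $g$-admissible set has an $(a,b)$-labelling, then $\tau(G)\le\frac{a}{a+b}|w|(G)$.
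\end{theorem}
\begin{proof}
For $c:E(G)\to\mathbb{R}$, let the {\em cost} of a cut be the sum of $c$ over the edges it violates. Among all $c$ with $0\le c\le|w|$ for which every cut costs at least $\tau(G)$, choose one with the least sum; it exists by compactness.

If $e$ is an edge at $v$, then $c(e)$ is at most the sum of $c$ over the other edges at $v$. Indeed, otherwise lower $c(e)$ to that sum. Cuts that do not violate $e$ keep their cost. Any other cut becomes one of these when $v$ changes sides, and this move does not increase its new cost. This contradicts the choice of $c$.

The minimum cost is $\tau(G)$. Take a cut of this cost whose set $M$ of violated edges is smallest. If a vertex of degree at most 3 met two edges of $M$, moving it would decrease $|M|$ without increasing the cost. A cycle with exactly one edge in $M$ is frustrated. So $M$ is $g$-admissible; let $\phi$ be an $(a,b)$-labelling.

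For $S\subseteq V(G)$, let $\delta(S)$ be the set of edges leaving $S$. Moving all of $S$ cannot decrease the cost, so $c(M\cap\delta(S))\le c(E(H)\cap\delta(S))$. Sum this over the sets $S=\{v:\gamma \mbox{ occurs at least $j$ times in }\phi(v)\}$, for all colors $\gamma$ and $j\ge1$. The number of times an edge is counted is its gap. Hence $b\cdot c(M)\le a\cdot c(E(H))$, and $\tau(G)=c(M)\le\frac{a}{a+b}c(E(G))\le \frac{a}{a+b}|w|(G)$.
\end{proof}

Our three labellings use the following terms. A {\em hub} is a vertex of degree at least 4 in $G$. Any other vertex $t$ that meets $M$ is a {\em terminal}, and the other end $t^*$ of its edge in $M$ is its {\em partner}. While we construct a labelling, neighbors and distances refer to $H$. By adding pendant non-terminals to $H$, we may assume that every terminal has exactly two neighbors. A {\em thread} is a component of the subgraph of $H$ induced by the terminals; it is a path or a cycle. A vertex that is neither a hub nor a terminal is {\em shallow} if it has a terminal neighbor, and {\em deep} otherwise. A vertex $v$ {\em holds} the colors in $\phi(v)$, and $+$ denotes the sum of multisets.

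\section{Arbitrary Subcubic Graphs}\label{sec:sub}

The {\em cut polytope} $\CUT(G)$ is the convex hull of the incidence vectors of the cuts. Thus $p\in\CUT(G)$ if and only if some random cut contains each edge $e$ with probability exactly $p_e$. Since a cut meets a cycle in an even number of edges, such a vector satisfies the {\em cycle inequalities}
\begin{equation}\label{cyc}
\sum_{e\in F}(1-p_e)+\sum_{e\in E(C)\setminus F}p_e\ \ge\ 1
\qquad\mbox{($C$ a cycle, $F\subseteq E(C)$, $|F|$ odd).}
\end{equation}
The converse holds for graphs without a $K_5$ minor.

\begin{theorem}[Barahona and Mahjoub \cite{BM}]\label{BMthm}
If $G$ has no $K_5$ minor, then every $p\in[0,1]^{E(G)}$ satisfying (\ref{cyc}) lies in $\CUT(G)$.
\end{theorem}

In Section \ref{sec:proof}, we will prove the following.

\begin{theorem}\label{main}
If $G$ is subcubic, then every $p\in[\frac15,\frac45]^{E(G)}$ satisfying (\ref{cyc}) lies in $\CUT(G)$.
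\end{theorem}

Only triangles and 4-cycles can violate (\ref{cyc}) in this range. For subcubic $G$, it follows that $\CUT(G)$ contains the whole cube $[\frac14,\frac34]^{E(G)}$ if $G$ is triangle-free, and the whole cube $[\frac15,\frac45]^{E(G)}$ if the girth is at least 5.

\begin{corollary}\label{local}
Let $G$ be a subcubic graph with real weights. Let $g(e)$ be the length of a shortest frustrated cycle through $e$ if this is 3 or 4, and let $g(e)=5$ otherwise. Then
\[
\mac(G)\ \ge\ w^+(G)-\sum_{e\in E(G)}\frac{|w(e)|}{g(e)}.
\]
\end{corollary}
\begin{proof}
Put $p_e=1-1/g(e)$ if $w(e)\ge0$, and $p_e=1/g(e)$ otherwise. If $F$ is the set of edges of $C$ of non-negative weight, then $C$ is frustrated and each term of (\ref{cyc}) is at least $1/|E(C)|$. For any other $F$, the left side is at least $\frac23+\frac15+\frac15$. The random cut given by Theorem \ref{main} has the stated expected weight.
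\end{proof}

Equality holds for frustrated cycles of length 3, 4 and 5 with weights $\pm1$. The range in Theorem \ref{main} is also tight.

\begin{proposition}\label{opt}
For every $\alpha<\frac15$, Theorem \ref{main} fails with $[\alpha,1-\alpha]$ in place of $[\frac15,\frac45]$.
\end{proposition}
\begin{proof}
View the Petersen graph $G$ as a pentagon and a pentagram joined by five spokes. For small $\varepsilon>0$, let $p$ be $\frac45+3\varepsilon$ on the spokes and $\frac45-2\varepsilon$ elsewhere. The girth is 5 and every 5-cycle has zero or two spokes, so (\ref{cyc}) holds.

Give the spokes weight 2 and the other edges weight 1. Moving an end of an uncut spoke does not decrease the weight of a cut, so some maximum cut contains all spokes. Such a cut contains at most six other edges, as observed in \cite{GY}: if it has four edges of one of the two 5-cycles, it has only two of the other. Hence $\mac(G)\le16$, whereas $\sum_e w(e)p_e=16+10\varepsilon$. So $p\notin\CUT(G)$.
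\end{proof}

\section{Subcubic Graphs of Odd Girth at Least Seven}\label{sec:seven}

\begin{theorem}\label{seven}
If $G$ is subcubic and has no frustrated cycle of length at most 6, then $\tau(G)\le\frac{2}{11}|w|(G)$. In particular, a subcubic graph with non-negative weights and no triangles or 5-cycles satisfies $\mac(G)\ge\frac{9}{11}w(G)$.
\end{theorem}
\begin{proof}
By Theorem \ref{gen}, it suffices to find a $(4,18)$-labelling for a 7-admissible set $M$.

The shallow vertices induce paths and cycles. For each such component $z_1z_2\ldots z_m$, take new colors $\gamma_i$, with indices modulo $m$ for a cycle. Give $z_j$ the colors $\gamma_{j-3},\gamma_{j-2},\gamma_{j-1},\gamma_j$ and one further new color. Call $\gamma_{j-2}$ and $\gamma_{j-1}$ the {\em central} colors of $z_j$. A shallow vertex $z$ with $i$ shallow neighbors has $3-i$ non-central colors that no other vertex holds. {\em Assign} distinct ones to the edges from $z$ to non-shallow vertices. Give each deep vertex $y$ a single new color, and identify with it the colors assigned to the edges at $y$. All edges between non-terminals now have gap at most 4.

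Let $t_1\ldots t_k$ be a thread that is a path, with $t_1$ attached to the shallow vertex $z$ and $t_k$ to $z'$. Form a sequence of $2k+7$ colors as follows. It starts with the five colors of $z$, with the central ones in positions 3 and 4 and the color assigned to $zt_1$ in position 5. It ends symmetrically with the colors of $z'$, and all other entries are new. If $k=1$, we identify the two colors required in position 5. Give $t_i$ the nine colors in positions $2i-1,\ldots,2i+7$. For a thread that is a cycle, do the same with a cyclic sequence of $2k$ new colors. Adjacent terminals share seven colors, and a terminal holds all five colors of a shallow neighbor. So every edge of $H$ has gap at most 4.

We check that two terminals with a common color are at distance at most 5.
\begin{itemize}
\item A new color of a thread is held by at most five consecutive terminals.
\item The color of a deep vertex is held only within distance 2 of it.
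\item The color assigned to $zt_1$ is held only by $t_1,t_2,t_3$ and neighbors of $z$ among the terminals if $k\ge2$, and only within distance 2 of $t_1$ if $k=1$.
\item A terminal holding any other color $\gamma_i$ is adjacent to one of $z_i,\ldots,z_{i+3}$, or is within distance 2 of $z_{i+1}$ or $z_{i+2}$.
\item A terminal holding an unassigned fifth color of $z$ is adjacent to $z$.
\end{itemize}
Partners are at distance at least 6. So their labels are disjoint and the edges of $M$ have gap 18.
\end{proof}

\section{Triangle-free Graphs with Unbounded Maximum Degree}\label{sec:unb}

\subsection{Graphs in which every edge has an end of degree at most three}\label{sec:hub}

\begin{theorem}\label{hub}
Suppose that every edge of $G$ has an end of degree at most 3, and that $G$ has no frustrated cycle of length at most 4. Then $\tau(G)\le\frac14|w|(G)$. In particular, $\mac(G)\ge\frac34w(G)$ for a triangle-free graph with this degree condition and non-negative weights.
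\end{theorem}
\begin{proof}
We find a $(4,12)$-labelling for a 5-admissible set $M$. A terminal has {\em type A} if its partner is a hub, and {\em type B} otherwise. Give each terminal of type B an {\em index}, 1 or 2, so that partners have different indices. Colors also have index 1 or 2, and a {\em pair} consists of one color of each index.

Take a new pair for each edge of $H$ joining two terminals or two shallow vertices. Each hub holds two new pairs, one {\em public} and one {\em private}. A shallow vertex takes the pairs of its edges to shallow vertices and the public pairs of its adjacent hubs, and adds new private pairs until it has two pairs. It is {\em light} if it has only one terminal neighbor and that neighbor has type B. In that case it keeps only the two colors with the index of this neighbor. Deep vertices hold nothing. As no two hubs are adjacent, all edges between non-terminals have gap at most 4.

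A terminal $t$ with neighbors $s,s'$ gets $\phi(t)=\psi(t,s)+\psi(t,s')$, where $\psi$ is defined as follows. If $t$ has type B, let $i$ be its index.
\begin{itemize}
\item Let $s$ be a non-terminal. For type A, put $\psi(t,s)=\phi(s)$. For type B with $s$ light, take $\phi(s)$ and a new color of index $3-i$. For type B with $s$ not light, $s$ has a private pair; take it and the color of index $i$ from the other pair of $s$.
\item Let $s$ be a terminal with other neighbor $q$. Let $Q$ be the pair of $sq$ if $q$ is a terminal, and $Q=\psi(s,q)$ otherwise; it has colors of both indices. Take the pair of $ts$, together with two colors of $Q$ for type A, or one color of $Q$ of index $i$ for type B.
\end{itemize}
Thus $|\phi(t)|=4+2j_t$, where $j_t=2$ for type A and $j_t=1$ for type B. In the first case, $ts$ has gap at most $8+4-8$, $6+2-4$ or $6+4-6$, respectively. In the second case $Q\subseteq\psi(s,q)$, so $t$ and $s$ share at least $2+j_t+j_s$ colors. So all these gaps are at most 4.

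Let $t$ have type A. The only non-terminals holding colors of the hub $t^*$ are $t^*$ and its neighbors, and none of them is within distance 2 of $t$. So $tt^*$ has gap $8+4$. Let $t$ have type B and index $i$. A color of index $3-i$ in $\phi(t)$ belongs to an edge at $t$, is private to a neighbor of $t$, or was created for $t$. It is held only within distance 3 of $t$, and hence not by $t^*$. By symmetry, $t$ and $t^*$ share no color of index $i$ either. So $tt^*$ has gap $6+6$.
\end{proof}

\begin{proposition}\label{hubopt}
The constant $\frac14$ in Theorem \ref{hub} is best possible. For non-negative weights, $\frac34$ cannot be replaced by a constant larger than $\frac{25}{32}$.
\end{proposition}
\begin{proof}
The incidence graph of a Steiner triple system with $n$ points and $b=n(n-1)/6$ triples has girth 6. Give it independent uniform weights $\pm1$. Fix the sides of the points. Each triple, independently with probability $3/4$, has a violated edge on whichever side it is placed. Chernoff's bound and a union bound over the $2^n$ placements give weights with $\tau(G)\ge(\frac34-o(1))b=(\frac14-o(1))|w|(G)$.

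For the second statement, start with $n$ isolated vertices, which will be the hubs. For each triple of hubs add a vertex joined to them; these edges share a total weight of 1 equally. For each ordered quadruple of distinct hubs add an edge $uv$, joining $u$ to the first two hubs and $v$ to the last two. The edges $uv$ share weight 1 equally, and the edges from their ends to the hubs share weight 2 equally. The graph is triangle-free and $w(G)=4$. Suppose a fraction $q$ of the hubs is on one side, and let $\mu=(2q-1)^2$. Up to $o(1)$, the split triples, the split pairs and the unsplit quadruples force a violated weight of
\[
\frac{1-\mu}{4}+\frac{1-\mu}{2}+\frac{1+6\mu+\mu^2}{8}\ \ge\ \frac78=\frac{7}{32}w(G).\qedhere
\]
\end{proof}

\subsection{The spanning tree bound}\label{sec:tree}

Gutin and Yeo \cite{GY} proved that $\mac(G)\ge w(G)/2+w(T)/4$ for every spanning tree $T$ of a triangle-free graph $G$ with non-negative weights. The next theorem therefore gives $\theta=1/4$.

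\begin{theorem}\label{tree}
For every $\varepsilon>0$ there are a triangle-free graph $G$ with non-negative weights and a spanning tree $T$ such that $\mac(G)<w(G)/2+(\frac14+\varepsilon)w(T)$.
\end{theorem}
\begin{proof}
For every $\eta>0$ there is a triangle-free graph $R$ with $m>0$ edges and no cut with more than $(\frac12+\eta)m$ edges \cite{Alon}. Add a vertex $r$ and join it to each $v\in V(R)$ by a new path of length two, both of whose edges have weight $d_R(v)/(2m)$. These paths form $T$, and $w(T)=2$. Give each edge of $R$ weight $K/m$. The resulting graph $G$ is triangle-free.

Describe a cut by signs $x_v=\pm1$ with $x_r=1$, and let $\mu=\sum_{v\in V(R)} d_R(v)x_v/(2m)$. Both edges of the path to $v$ are cut only if $x_v=1$, so $T$ contributes at most $1+(1+\mu)/2$. For any $y\in[-1,1]^{V(R)}$, independent random signs with means $y_v$ show that the average of $y_uy_v$ over the edges of $R$ is at least $-2\eta$. Taking $y_v=(x_v-\mu)/2$, we find that the average of $x_ux_v$ is at least $\mu^2-8\eta$. So $R$ contributes at most $K(1-\mu^2+8\eta)/2$. Hence
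\[
\mac(G)-\frac{w(G)}2\ \le\ \max_\mu\Big(\frac12+\frac{\mu}{2}-\frac{K\mu^2}{2}+4K\eta\Big)\ \le\ \frac{w(T)}{4}+\frac1{8K}+4K\eta.
\]
Take $K=1/\varepsilon$ and $\eta=\varepsilon^2/4$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We begin with two lemmas, which settle the case in which $5p$ is integral.

\begin{lemma}\label{label}
Every 5-admissible set in a subcubic graph has a $(2,8)$-labelling.
\end{lemma}
\begin{proof}
Use as colors the edges of $H$ that join two terminals or two shallow vertices. Deep vertices hold nothing. A shallow vertex holds its edges to shallow vertices, completed to two colors by new {\em private} colors. A terminal $t$ holds four colors, receiving two from each neighbor $s$:
\begin{itemize}
\item if $s$ is shallow, the two colors of $s$;
\item if $s$ and its other neighbor $z$ are terminals, the colors $ts$ and $sz$;
\item if $s$ is a terminal and its other neighbor $z$ is shallow, the color $ts$ and one color of $z$. We call $(t,z)$ a {\em request at $z$}, and say that this color is {\em granted} to it.
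\end{itemize}
Let $t,s$ be adjacent terminals. Each receives from the other the color $ts$ and one of the two colors that the other receives from its second neighbor. So they share three colors. Hence all edges of $H$ have gap at most 2, however the requests are granted. This remains true for any labels of size two on the shallow vertices, provided that adjacent shallow vertices share a color.

A {\em conflict} is a color held by two partners. If there is none, the edges of $M$ have gap 8. Before any request is granted, two terminals with a common color are at distance at most 3, so there is no conflict.

\head{Claim A:} {\em We can grant all requests without conflict, except for some requests $(t,z)$ for which $z$ has two shallow neighbors $z',z''$, all requests of $t^*$ are granted, and one of the following holds, where $s,s'$ denote terminals.
\begin{itemize}
\item[(a)] $z't^*z''$ is a path.
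\item[(b)] $z't^*sz''$ is a path, and $z''$ and $t$ have a common shallow neighbor $y\ne z$.
\item[(c)] $z's't^*sz''$ is a path, and $z'$ and $z''$ have a common shallow neighbor $y\ne z$.
\end{itemize}}

\sub{Proof of Claim A:} We treat each pair of partners separately. A color of $z$ is {\em available} to $(t,z)$ if no shallow neighbor of $t^*$ holds it. As $z$ is not adjacent to $t^*$, the unavailable colors are the edges from $z$ to shallow neighbors of $t^*$. We must grant available colors so that no color is granted to both $t$ and $t^*$. Up to exchanging $t$ and $t^*$, there are four cases.

\sub{Case A.1. $t^*$ has two shallow neighbors.} Then $t^*$ has no request, and a request of $t$ has an available color unless (a) holds.

\sub{Case A.2. Each of $t,t^*$ has exactly one shallow neighbor.} Call these $y$ and $z'$, respectively. We fail only if there are requests $(t,z)$ and $(t^*,z'')$ with the same unique available color. Then $zz'$ and $z''y$ are edges. If $z=z''$, the available colors would be $zy$ and $zz'$, which differ. So the common color is the edge $zz''$. Grant it to $t^*$; then (b) holds.

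\sub{Case A.3. $t$ has exactly one shallow neighbor $y$, and $t^*$ has none.} Grant available colors to $t^*$. A request $(t,z)$ fails only if two requests $(t^*,z')$ and $(t^*,z'')$ took the two colors of $z$. If either has a second available color, changing to it frees a color of $z$. Otherwise $z'$ and $z''$ are distinct neighbors of $y$. No color of $z$ is held by $y$, so $z\notin\{y,z',z''\}$. Hence the colors of $z$ are the edges $zz'$ and $zz''$, and (c) holds.

\sub{Case A.4. Neither has a shallow neighbor.} If the requests of $t$ can be granted using at most one color, the requests of $t^*$ can avoid it. Otherwise there are four different sets of two colors that can be granted to $t$, and each of the at most two requests of $t^*$ rules out at most one. This proves Claim A.

\medskip
If $(t,z)$ is left ungranted, call $z$ a {\em center}. A center has just one terminal neighbor, which we denote by $a$, so $(t,z)$ is the only request at $z$.

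\head{Claim B:} {\em No two centers are adjacent.}

\sub{Proof of Claim B:} Suppose that $u\in\{z',z''\}$ is a center. Its only terminal neighbor lies in the thread of $t^*$. In (a) there is then no request at $u$. In (c), and in (b) with $u=z''$, the request at $u$ is made by $t^*$ and is granted. So (b) holds and $u=z'$. The two shallow neighbors of the center $z'$ are joined through a thread. One of them is $z$, whose only thread is the interior of $zaty$. So the other is $y$, and $tyz't^*$ is a path of length 3, a contradiction. This proves Claim B.

\medskip
For every center $z$, write $\alpha=zz'$ and $\beta=zz''$ and make the following changes. Replace $\beta$ by $\alpha$ in $\phi(z'')$, and grant $\beta$ to $(t,z)$. Grant anew each request at $u\in\{z',z''\}$. If it comes from the thread of $t^*$, grant $\alpha$. Otherwise $u$ has two terminal neighbors and hence a private color; grant that color. If two centers prescribe a color for the same request, take either. Then update the terminals by the three rules above.

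By Claim B, different centers change different colors. Each shallow vertex still has two distinct colors and shares one with each shallow neighbor, so the edges of $H$ still have gap at most 2. Let $c'$ and $c''$ be the terminal neighbors of $z'$ and $z''$ outside the thread of $t^*$, when they exist. Call $z$ {\em special} if (a) holds and $c',c''$ are partners.

\head{Claim C:} {\em The only conflicts are the colors $\alpha$ of special centers, between $c'$ and $c''$.}

\sub{Proof of Claim C:} Only $\alpha$, $\beta$ and the private colors of $z',z''$ can have gained holders. The only terminals holding $\beta$ are $a$ and $t$. The terminals holding the private color of $u$ are neighbors of $u$, apart from at most one at distance 2. So these colors are not conflicts.

The terminals holding $\alpha$ are among $a,c',c''$ and the vertices of the thread of $t^*$. In (b), $c''$ does not exist, and in (c), neither $c'$ nor $c''$ exists. So all of these except $a$ are within distance 2 of $t^*$, and $t$ is not among them. Two of them other than $t^*$ are within distance 3, unless one is adjacent to $z'$ and the other to $z''$. These are $c',s$ in (b), at distance at most 3, and $s',s$ in (c), at distance at most 2. This leaves $c',c''$ in (a), and proves Claim C.

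\medskip
At a special center, the labels are now symmetric:
\[
\begin{array}{lll}
\phi(z)=\{\alpha,\beta\}, & \phi(z')=\{\alpha,\pi'\}, & \phi(z'')=\{\alpha,\pi''\},\\[2pt]
\phi(t^*)=\{\alpha,\alpha,\pi',\pi''\}, & \phi(c')=\{\alpha,\pi'\}+P', & \phi(c'')=\{\alpha,\pi''\}+P''.
\end{array}
\]
Here $\pi',\pi''$ are private, and $P',P''$ are received from the other neighbors of $c',c''$. The only shallow neighbor of $z'$ or $z''$ is $z$. It follows that these six vertices are disjoint from the six of another special center, unless the two centers have the same $\{c',c''\}$ and share nothing else. In that case we call the centers {\em twins}. Also, $t$ is not among the six vertices of any special center, since the terminals among the six other than $t^*$ are partners of each other.

We choose a color $\rho\in P''$ that $t$ does not hold. For twins, name $c'$ and $c''$ consistently and let $\rho$ be the private color in $P''$. It is held only by terminals with two shallow neighbors, and so not by $t$. If $z$ has no twin, then $P'$ and $P''$ contain neither $\alpha$ nor $\beta$, and by Claim C they consist of four distinct colors. As $t$ holds $\beta$ and only three further colors, it misses one of these four. By symmetry we may assume that this color $\rho$ lies in $P''$.

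At every special center, replace $\alpha$ by $\beta$ in $\phi(c'')$ and put
\[
\phi(z'')=\{\alpha,\beta,\pi'',\rho\},\qquad \phi(t^*)=\{\alpha,\pi',\pi'',\rho\},
\]
changing no other label. The edges $zz''$, $z't^*$, $z''t^*$ and $z''c''$ have gap at most 2. For twins, this covers both edges at $c''$. Otherwise let $v$ be the other neighbor of $c''$. If $v$ is shallow, then still $\phi(v)=P''\subseteq\phi(c'')$. If $v$ is a terminal, its request at $z''$ was granted $\pi''$, so it still shares three colors with $c''$. Finally, $t$ does not hold $\rho$ and $c'$ does not hold $\beta$. So no conflict remains, and every terminal has four colors.
\end{proof}

Let $Q(G)$ be the polytope of vectors in $[\frac15,\frac45]^{E(G)}$ that satisfy (\ref{cyc}).

\begin{lemma}\label{integral}
If $G$ is subcubic, $p\in Q(G)$ and $5p$ is integral, then $p\in\CUT(G)$.
\end{lemma}
\begin{proof}
By the separation theorem, it suffices to prove $\mac(G)\ge\sum_e w(e)p_e$ for every real $w$. Delete the edges of weight zero. Let $\ell_e=5(1-p_e)$ if $w(e)>0$, and $\ell_e=5p_e$ otherwise. Replace $e$ by a path of $\ell_e\ge1$ edges, one of weight $w(e)$ and the others of weight $-|w(e)|$. This preserves $\tau$, and by (\ref{cyc}) every frustrated cycle now has length at least 5. Theorem \ref{gen} and Lemma \ref{label} give $\tau(G)\le\frac15\sum_e\ell_e|w(e)|=w^+(G)-\sum_e w(e)p_e$.
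\end{proof}

We restate the theorem in this notation.

\head{Theorem \ref{main}.} {\em If $G$ is subcubic, then $Q(G)\subseteq\CUT(G)$.}

\begin{proof}
Let $G$ be a counterexample with the fewest vertices, and let $p\notin\CUT(G)$ be an extreme point of $Q(G)$. By Theorem \ref{BMthm}, $G$ has a $K_5$ minor. Each branch set needs two vertices, so $|V(G)|\ge10$.

We will use the following standard {\em gluing} (cf. \cite{Bar}). The distribution of a random cut of a clique with at most three vertices is determined by its edge probabilities. So if two graphs meet in such a clique, random cuts of them that have the same probabilities on its edges can be coupled into a random cut of their union.

\head{Claim D:} {\em $G$ is 3-connected, and hence cubic.}

\sub{Proof of Claim D:} By minimality and gluing, $G$ is 2-connected. Suppose that $\{u,v\}$ separates $G$ into smaller graphs $G_1,G_2$. Both graphs $G_i+uv$ are subcubic. So minimality and gluing give a contradiction, once we extend $p$ to a point of $Q(G+uv)$ in the case $uv\notin E(G)$.

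For a $(u,v)$-path $P$ and $F\subseteq E(P)$, form the sum on the left of (\ref{cyc}) with $P$ in place of $C$. Let $d_0$ and $d_1$ be its minima for even and odd $|F|$, attained by $(P_0,F_0)$ and $(P_1,F_1)$. Then $d_0,d_1\ge\frac15$. Also $d_0+d_1\ge1$. This is clear if a common edge of $P_0,P_1$ lies in exactly one of $F_0,F_1$. Otherwise the symmetric difference of the paths contains a cycle with an odd number of edges in $F_0\cup F_1$, and (\ref{cyc}) applies. Hence $[1-d_1,d_0]$ meets $[\frac15,\frac45]$, and any $p_{uv}$ in the intersection will do. This proves Claim D.

\medskip
Call a cycle {\em short} if its length is at most 4. By Claim D, any $s\le8$ vertices span at most $(3s-3)/2$ edges. So four vertices span at most four edges, and the following holds, where independence refers to the cycle space over $\mathbb{F}_2$.
\begin{itemize}
\item[$(*)$] A connected subgraph with three independent cycles has at least seven vertices. If it has seven, it is induced and no outside vertex has two neighbors in it.
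\end{itemize}
Three short cycles through one edge would be independent and have at most six vertices in total. The same holds for a triangle together with two further short cycles through different edges of it. Thus every edge lies in at most two short cycles, and at most one edge of a triangle lies in another short cycle.

Let $\Sigma=\{e:p_e>\frac12\}$ and $x_e=\min\{p_e,1-p_e\}$.

\head{Claim E:} {\em For some odd $k\ge3$, there are distinct 4-cycles $C_i$ and distinct edges $f_i$ $(i\in\mathbb{Z}_k)$ with $f_{i-1},f_i\in E(C_i)$, such that $x=\frac3{10}$ on these two edges, $x=\frac15$ on the other two edges of $C_i$, and $|E(C_i)\cap\Sigma|$ is odd.}

\sub{Proof of Claim E:} Let $I=\{e:5p_e\notin\mathbb{Z}\}$, which is non-empty by Lemma \ref{integral}. Let $\cal C$ be the set of cycles that meet $I$ and for which some inequality (\ref{cyc}) is an equality. This inequality is unique, because the left sides of two inequalities for one cycle sum to more than 2. All terms are at least $\frac15$, and those from $I$ are not multiples of $\frac15$. So each cycle in $\cal C$ is short and has at least two edges in $I$.

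As $p$ is extreme, these equalities restricted to the coordinates in $I$ have rank $|I|$. Hence $|{\cal C}|\ge|I|$. Counting incidences shows that each cycle in $\cal C$ has exactly two edges in $I$, and each edge of $I$ lies in exactly two cycles in $\cal C$. In particular, $\cal C$ contains no triangle. Following the incidences gives a cyclic sequence of cycles $C_i$ and edges $f_i\in I$.

Each term of the equality for $C_i$ is at most $\frac25$. So the terms are the values $x_e$, and $F=E(C_i)\cap\Sigma$. The two edges outside $I$ have $x=\frac15$, and $x_{f_{i-1}}+x_{f_i}=\frac35$. If $k$ were even, these equations would be dependent, contrary to the rank. So $k$ is odd and all $x_{f_i}=\frac3{10}$. This proves Claim E.

\medskip
The {\em defect} of a cut is its symmetric difference with $\Sigma$. A random cut has edge probabilities $p$ if and only if its defect has edge probabilities $x$. An edge set $Z$ is a defect if and only if $|Z\cap D|\equiv|\Sigma\cap D| \pmod 2$ for all $D$ in a basis of the cycle space. We obtain a contradiction in each of two cases.

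\sub{Case 1. Some $f_{i-1}$ and $f_i$ have a common end $c$.} Since no edge lies in three short cycles, both $C_{i-1}$ and $C_{i+1}$ use the third edge at $c$. So these three cycles can be written as
\[
ca_1b_3a_2,\qquad ca_2b_1a_3,\qquad ca_3b_2a_1.
\]
Their sum meets $\Sigma$ in an odd number of edges, so they are independent. By $(*)$, their union $J$ is an induced subgraph on seven vertices, and no two of $b_1,b_2,b_3$ have a common neighbor outside $J$. Hence each edge of the hexagon $J-c$ lies in only one short cycle. It follows that $x=\frac3{10}$ on the edges at $c$ and $x=\frac15$ on the hexagon.

Choose $Z\subseteq E(J)$ at random as follows. For each $j$, with probability $\frac3{10}$ take $ca_j$ and a uniformly chosen hexagon edge at $b_j$. With probability $\frac1{10}$ take a uniformly chosen perfect matching of the hexagon. Then $Z$ meets each of the three 4-cycles once, so it is a defect in $J$, and its edge probabilities are $x$. The two hexagon edges at $a_j$ are never both in $Z$. So the corresponding cut separates any two of $b_1,b_2,b_3$ with probability $\frac25$ or $\frac35$.

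Let $G'$ be $G-\{c,a_1,a_2,a_3\}$ together with the triangle $b_1b_2b_3$, and extend $p$ to this triangle by these probabilities. The graph $G'$ is cubic. Inequality (\ref{cyc}) holds for the new triangle, as each term is at least $\frac25$. Any other cycle through a new edge has length at least 4, so its sum is at least $\frac25+\frac35$. By minimality, $G'$ has a random cut with these probabilities. Gluing it to the random cut of $J$ gives $p\in\CUT(G)$.

\sub{Case 2. The edges $f_{i-1}$ and $f_i$ are opposite in $C_i$ for all $i$.} Suppose that $C_i$ and $C_{i+1}$ share an edge besides $f_i$. Then their union is $K_{2,3}$, in which each edge lies in two 4-cycles. So the sequence consists of its three 4-cycles. Their sum is empty but meets $\Sigma$ in an odd number of edges, which is absurd. Hence the union of all $C_i$ is cubic, and equals $G$. So $G$ is a prism or a M\"obius ladder with rungs $f_i$, and $k\ge5$. Prisms are planar, so $G$ is a M\"obius ladder.

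The edges other than the rungs form a $2k$-cycle, the {\em rim}, which splits into perfect matchings $N_0,N_1$. As $k$ is odd, each $C_i$ has one edge in each. Let $D_j$ be the 2-factor formed by $N_j$ and the rungs. The sum of $D_0$ and $D_1$ is the rim, which is the sum of all $C_i$ and so meets $\Sigma$ in an odd number of edges. We may therefore assume that $|\Sigma\cap D_1|\equiv(k-1)/2\pmod 2$. The cycles $C_i$ and $D_1$ form a basis of the cycle space.

Say that $Z$ has {\em type} $(n_0,n_1)$ if it meets every $C_i$ exactly once and has $n_j$ edges in $N_j$. It then has $r=(k-n_0-n_1)/2$ rungs. Every type with $n_0+n_1$ odd and at most $k$ occurs, and $Z$ is a defect exactly when $n_1+r\equiv(k-1)/2\pmod2$. So there are defects of the types
\[
(1,0),\qquad(0,3),\qquad\Big(\frac{k+1}2,\frac{k-1}2\Big),\qquad\Big(\frac{k-3}2,\frac{k+3}2\Big).
\]
Their convex hull contains $(\frac34,\frac34)$ and $(\frac k2,\frac k2)$, and hence $(\frac k5,\frac k5)$. Take a random defect with this expected type; its expected number of rungs is $\frac{3k}{10}$. Rotate it along the rim by a uniformly random even number of steps. These rotations preserve types and act transitively on $N_0$, on $N_1$ and on the rungs. We obtain a random defect with edge probabilities $x$, so $p\in\CUT(G)$. This contradiction completes the proof.
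\end{proof}

\section{Conclusion}\label{sec:c}

We have described the cut polytope of every subcubic graph inside the cube $[\frac15,\frac45]^{E(G)}$, and shown that the description fails in any larger concentric cube. We have also extended the bound of Gutin and Yeo to graphs of unbounded degree and determined their constant $\theta$. Two of our constants are not known to be optimal. For subcubic graphs of odd girth at least 7, the best fraction lies between $9/11$ and the value $6/7$ of the 7-cycle. For the triangle-free graphs of Theorem \ref{hub} with non-negative weights, it lies between $3/4$ and $25/32$. Our labellings do not handle adjacent vertices of degree 4.

\begin{openProblem}
Does $\mac(G)\ge\frac34w(G)$ hold for every triangle-free graph $G$ with maximum degree at most 4 and non-negative weights?
\end{openProblem}

\end{document}
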